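\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}

\begin{document}
\title[Chiral skyrmions of higher degree]{Chiral magnetic skyrmions of higher degree in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Abstract}\ We study minimizers of prescribed degree $d$ for the energy of a planar chiral ferromagnet with anisotropy $K\ge0$ and applied field $h\ge0$. The Dzyaloshinskii--Moriya constant is normalized to one, and the usual skyrmion has degree $-1$. On a bounded domain we prove that minimizers exist in every negative degree, with no further condition on the domain or on the parameters. In the whole plane we prove that, when the energy is coercive, minimizers of positive degree exist if and only if $h<1$. With $\Lambda=(K+h)/(1-h)$, there is none for $0<d<\Lambda-2\sqrt\Lambda$ and there is one for each $\Lambda+1<d\le2\Lambda-5\sqrt\Lambda$. We also describe the behavior of minimizers in bounded domains as $|d|\to\infty$.

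\noindent\textbf{Keywords}\ Chiral skyrmion, Skyrmion bag, Prescribed degree, Bubbling, Concentration-compactness, Asymptotic behavior.
}

\section{Introduction and main results}

\noindent We study the minimization problems
\begin{equation}\label{Ed}
E_d=E_d(\Omega):=\inf\{I(m):\ m\in X(\Omega),\ \deg m=d\},\qquad d\in\mathbb Z,
\end{equation}
for the energy of a thin chiral ferromagnet,
\begin{gather*}
I(m):=\int_{\R^2}\Big(\frac12|\nabla m|^2+2(m_1\partial_2m_3-m_2\partial_1m_3)+V(m_3)\Big)\dx,\\
V(t):=\frac K2(1-t^2)+h(1-t).
\end{gather*}
Here $\Omega$ is either $\R^2$ or a nonempty bounded open subset of $\R^2$. The class $X(\Omega)$ consists of the maps $m:\R^2\to\Sp$ such that $m-e_3$ belongs to $H^1_0(\Omega;\R^3)$, extended by zero, and
\[
\deg m:=\frac1{4\pi}\int_{\R^2}q(m)\dx,\qquad q(m):=m\cdot(\partial_1m\times\partial_2m).
\]
The middle term of $I$ is the Dzyaloshinskii--Moriya interaction, equal to $m\cdot\curl m$ up to a divergence. Its coefficient has been fixed by the choice of the unit of length. Rotating $(m_1,m_2)$ by a right angle turns it into the interfacial form of the interaction, so that case is covered as well. With our conventions the usual skyrmion has degree $-1$.

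The Dirichlet integral is conformally invariant in dimension two. A minimizing sequence for \eqref{Ed} may therefore lose degree by concentrating harmonic spheres, each of energy $4\pi$. In the plane it may also break into distant pieces.

We work under the following assumptions. The first is in force throughout, and the second is used only when $\Omega=\R^2$.
\begin{itemize}
\item[$\mathbf{(H_1)}$] $K\ge0$ and $h\ge0$.
\item[$\mathbf{(H_2)}$] $K+h>0$, and there is $c>0$ such that $I(m)\ge c\|\nabla m\|_2^2$ on $X(\R^2)$.
\end{itemize}
We show in Lemma \ref{coercive} that $\mathbf{(H_2)}$ holds if $\sqrt{K+h}+\sqrt h>2$, and also if $h\ge h_0$, where $h_0<1$ is an absolute constant. For $h<1$ we set
\[
\Lambda:=\frac{K+h}{1-h},\qquad \Lambda_0:=\Lambda-2\sqrt\Lambda .
\]

\subsection{Main results}
Minimizers of degree $-1$ are by now well understood. Numerical and experimental work shows many states of other degrees, in particular the \emph{skyrmion bags} of \cite{RK,Foster}. This leads to the following questions.
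\begin{itemize}
\item[(\textbf{Q1})] Does a given bounded domain carry a minimizer with any prescribed number of skyrmions?
\item[(\textbf{Q2})] Does it carry minimizers whose degree has the opposite sign?
\item[(\textbf{Q3})] In the whole plane, is $E_d$ attained for any $d$ other than $0$ and $-1$?
\item[(\textbf{Q4})] What happens to the minimizers as $|d|\to\infty$?
\end{itemize}

\noindent The answer to (\textbf{Q1}) is always yes.

\begin{theorem}\label{T1}
Let $\Omega$ be bounded. Then $E_d$ is attained for every $d\le0$, and every minimizer is smooth in $\Omega$.
\end{theorem}

\noindent The answer to (\textbf{Q2}) involves a threshold whose approximate position does not depend on the domain.

\begin{theorem}\label{T2}
Let $\Omega$ be bounded. If $h\ge1$, then $E_d$ is attained for no $d\ge1$. If $h<1$, there is an integer $d_*\ge1$ with
\[
\Lambda-2\sqrt\Lambda\le d_*\le\Lambda+2
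\]
such that, for $d\ge1$, $E_d$ is attained if and only if $d\ge d_*$.
\end{theorem}

\noindent Our main result answers (\textbf{Q3}).

\begin{theorem}\label{T3}
Let $\Omega=\R^2$ and assume $\mathbf{(H_2)}$.
\begin{itemize}
\item[(i)] $E_d$ is attained for some $d\ge1$ if and only if $h<1$.
\item[(ii)] Let $h<1$. Then $E_d$ is not attained for $0<d<\Lambda-2\sqrt\Lambda$, and it is attained for every integer $d$ with
\begin{equation}\label{range}
\Lambda+1<d\le2\Lambda-5\sqrt\Lambda .
\end{equation}
\end{itemize}
Every minimizer of positive degree is smooth and satisfies
\begin{equation}\label{bag}
\Lambda\int_{\R^2}(1-m_3^2)\dx\le\int_{\R^2}(1-m_3)^2\dx .
\end{equation}
\end{theorem}

\noindent Both standard models are covered. Without applied field ($h=0$, $\Lambda=K$), each degree $d\ge28$ is attained for an open interval of values of $K$. Without anisotropy ($K=0$), each sufficiently large degree $d$ is attained for an open interval of fields with right endpoint $1-1/d$. In both cases the number of degrees attained for a single choice of the parameters is unbounded. For large $\Lambda$, inequality \eqref{bag} says that the region of reversed magnetization outweighs the walls, as one expects of a bag.

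Theorem \ref{T3} does not classify all degrees. We do not know whether $E_d(\R^2)$ is attained for every $d>\Lambda+1$, or even for infinitely many $d$ when $K$ and $h$ are fixed. We also make no claim about $d\le-2$ in the plane.

Finally, we answer (\textbf{Q4}) in bounded domains.

\begin{theorem}\label{T4}
Let $\Omega$ be bounded and let $m^{(d)}$ be minimizers of degree $d$. As $d\to-\infty$,
\[
E_d-4\pi|d|\to-2|\Omega|,\qquad m^{(d)}\to e_3\ \text{ in }L^2(\Omega).
\]
If $h<1$, then as $d\to+\infty$,
\[
E_d-4\pi d\to-2(1-h)|\Omega|,\qquad m^{(d)}\to-e_3\ \text{ in }L^2(\Omega).
\]
\end{theorem}

We now compare these results with earlier work, translated into our sign convention. In the plane, Melcher \cite{Melcher} proved that $E_{-1}$ is attained for $K=0$ and $h>1$. The lower bound that rules out positive degrees for $h\ge1$ also goes back to that paper. See \cite{DM,BMS} for degree $-1$ in related models, and \cite{DMSS,Duan} for recent results on symmetry and uniqueness.

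For other degrees in the plane, the rigorous results known to us concern potentials proportional to $(1-m_3)^2$, which lie outside $\mathbf{(H_1)}$. At the critical coupling, Barton-Singer, Ross and Schroers \cite{BRS} found explicit solutions of every degree $d\ge-1$. Ibrahim, Miura, Rom\'an and Shimizu \cite{IMRS} computed the minimal energy in every degree and showed that, below the critical coupling, only the degrees $0$ and $-1$ are attained. For the potentials considered here the evidence was numerical \cite{RK,Foster,Kuchkin}. To our knowledge, Theorem \ref{T3} gives the first minimizers of higher degree in the plane away from the critical coupling.

In bounded domains, degree $-1$ was treated in \cite{MMSS}. The closest earlier result is due to Muratov, Simon and Slastikov \cite{MSS}. For $h=0$ they obtained minimizers of a given negative degree under two quantitative assumptions: the Dzyaloshinskii--Moriya term must be weak, and the domain must be large or slender enough for that degree. They insert a small harmonic sphere at a point of low energy density, and the assumptions guarantee that such a point exists. Theorem \ref{T1} removes both assumptions.

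Our strategy is taken from the work of Cassani, Huang, Tarsi and Zhong \cite{CHTZ} on normalized solutions of planar Schr\"odinger equations with exponential growth. They add a concentrating Moser function to a known minimizer and restore the constraint by a dilation, which leaves the Dirichlet integral unchanged. The equation of the minimizer disposes of the terms of uncontrolled sign, and the interaction between minimizer and bubble brings the level strictly below the threshold of compactness.

Here the bubble is a harmonic sphere and the threshold is $E_d+4\pi$. We compute the interaction exactly at first order, and we use the equation of the minimizer to show that it cannot vanish identically. A dilation then gives the lower bound that prevents splitting in the plane. For harmonic maps, the insertion of a sphere is due to Brezis and Coron \cite{BC} and Jost \cite{Jost}, and holomorphic maps were identified as the obstruction in \cite{Qing,Kuwert}. We also use the Bogomolny decomposition and the explicit solutions of \cite{Melcher,DM,BRS}.

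\subsection*{Overview}
Section \ref{S2} collects inequalities for the terms of $I$ and the Bogomolny decomposition. Section \ref{S3} contains the estimates of the levels $E_d$: the strict inequality obtained by adding a bubble, and upper and lower bounds in positive degree. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S4}, Theorem \ref{T3} in Section \ref{S5}, and Theorem \ref{T4} in Section \ref{S6}.

\subsection*{Notation}
\begin{itemize}
\item $m=(m',m_3)$ with $m'=(m_1,m_2)$, and $\|\cdot\|_p$ is the norm of $L^p(\R^2)$.
\item $\curl m=e_1\times\partial_1m+e_2\times\partial_2m$, and $\rot F=\partial_1F_2-\partial_2F_1$.
\item $z=x_1+ix_2$, $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$.
\item $B_r(x)$ is an open disc and $B_r=B_r(0)$.
\item $\chi:[0,\infty)\to[0,1]$ is smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$.
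\item $\sigma$ denotes a sign $\pm1$, and $C$ a constant that may vary between formulas.
\end{itemize}

\section{Preliminaries}\label{S2}

\subsection{Functional setting}
We give $X(\Omega)$ the $H^1$ distance, and regard it as a subset of $X(\R^2)$. The energy density and $q(m)$ are bounded in absolute value by $C(|m-e_3|^2+|\nabla m|^2)$. Both $I$ and $\deg$ are continuous, and $\deg$ takes integer values \cite{BC,Melcher}. We write $I=D+W+P$, where
\begin{gather*}
D:=\frac12\|\nabla m\|_2^2,\qquad W:=2\int_{\R^2}(m_1\partial_2m_3-m_2\partial_1m_3)\dx,\\
P:=\int_{\R^2}V(m_3)\dx=\frac{K+h}2A+\frac h2S,\qquad A:=\|m'\|_2^2,\qquad S:=\|1-m_3\|_2^2 .
\end{gather*}
Note that $\|m-e_3\|_2^2=A+S$ and $D\ge4\pi|\deg m|$.

\begin{remark}\label{cut}
We use two standard ways of modifying a map. In both, one interpolates linearly in the radial variable and then projects onto $\Sp$.

(i) The maps that are constant near a given point $x_0\in\Omega$ are dense in $X(\Omega)$. Indeed, there are radii $r_n\to0$ with $r_n\int_{\partial B_{r_n}(x_0)}|\nabla m|^2\to0$. The oscillation of $m$ on these circles tends to zero. Interpolate across $B_{r_n}(x_0)\setminus B_{r_n/2}(x_0)$ between the trace and one of its values, and extend by that value.

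(ii) Let $R\ge2$ and $\|m-e_3\|^2_{H^1(\partial B_R)}\le\eps$, with $\eps$ small. Then $|m-e_3|^2\le C\eps$ on $\partial B_R$. Interpolating to $e_3$ across annuli of width one gives two maps. The first, $m^{\rm in}\in X(B_{R+1})$, equals $m$ in $B_R$. The second, $m^{\rm out}$, equals $m$ outside $B_R$ and $e_3$ in $B_{R-1}$. On the transition annuli their squared $H^1$ distance from $e_3$ is at most $C\eps$, with $C$ independent of $R$. Hence
\[
|I(m^{\rm in})+I(m^{\rm out})-I(m)|\le C\eps,\qquad \deg m^{\rm in}+\deg m^{\rm out}=\deg m .
\]
Letting $R\to\infty$ along suitable radii shows that the maps equal to $e_3$ outside a compact set are dense in $X(\R^2)$. Placing two such maps far apart gives
\begin{equation}\label{subadd}
E_{d+d'}(\R^2)\le E_d(\R^2)+E_{d'}(\R^2).
\end{equation}
\end{remark}

Where $m'\ne0$, let $\xi,\zeta\in\R^2$ be the components of $\nabla m$ along the unit tangents to the meridian and to the parallel through $m$. On $\{m'=0\}$ we have $\nabla m=0$ a.e., and we put $\xi=\zeta=0$. Set $a:=\|\xi\|_2^2$ and $b:=\|\zeta\|_2^2$. The last inequality below is a version of one used in \cite{BMS}.

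\begin{lemma}\label{basic}
For every $m\in X(\R^2)$,
\[
2D=a+b,\qquad(4\pi\deg m)^2\le ab,\qquad|W|\le2\sqrt{aA},\qquad4\pi S\le aA .
\]
In particular $a$, $A$ and $S$ are positive unless $m\equiv e_3$.
\end{lemma}
\begin{proof}
Pointwise, $|\nabla m|^2=|\xi|^2+|\zeta|^2$, $|q(m)|\le|\xi||\zeta|$ and $|\nabla m_3|=|m'||\xi|$. The first three relations follow by Cauchy--Schwarz. For the last, apply the sharp Sobolev inequality $4\pi\|f\|_2^2\le\|\nabla f\|_1^2$ to $f=1-m_3\in W^{1,1}(\R^2)$.
\end{proof}

\begin{lemma}\label{coercive}
\begin{itemize}
\item[(i)] If $\Gamma:=\sqrt{K+h}+\sqrt h>0$, then $I\ge(1-4/\Gamma^2)D$ on $X(\R^2)$.
\item[(ii)] There is $h_0<1$ such that $\mathbf{(H_2)}$ holds whenever $h\ge h_0$.
\item[(iii)] Under $\mathbf{(H_2)}$, the sublevel sets of $I$ are bounded in $X(\R^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $m\not\equiv e_3$ and $f=1-m_3$.

(i) We have $W^2\le4A\|\nabla m_3\|_2^2$. Since $W=-2\int f\rot m'\dx$, Plancherel's theorem also gives $W^2\le4S\|\nabla m'\|_2^2$. Thus $W^2(A^{-1}+S^{-1})\le8D$. By Cauchy--Schwarz, $2P(A^{-1}+S^{-1})\ge\Gamma^2$. Hence $|W|\le4\Gamma^{-1}\sqrt{DP}\le P+4\Gamma^{-2}D$.

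(ii) We use the sign of $f$, in the manner of linear programming bounds. The function
\[
\mu(k)=(1-2|k|^2)e^{-2|k|^2}
\]
is a positive multiple of the Fourier transform of $|x|^2e^{-|x|^2/8}\ge0$. As $f\ge0$, it follows that $\int\mu|\hat f|^2\,\mathrm dk\ge0$. For $K=0$ and $h=1$ we obtain, with $r=|k|^2$,
\[
2I(m)\ge\int_{\R^2}\Big((1+r)|\widehat{m'}|^2-4\sqrt r\,|\widehat{m'}||\hat f|+\big(1+r-\tfrac12\mu\big)|\hat f|^2\Big)\mathrm dk .
\]
The determinant of this quadratic form is $(1-r)^2-\frac12(1+r)\mu$. It is positive for $r>\frac12$, because $\mu<0$ there. It is positive for $r\le\frac12$, because there $(1+r)\mu\le1-2r\le(1-r)^2$. After division by $1+r$ the form tends to the identity as $r\to\infty$. So $I(m)\ge c_0\|m-e_3\|_{H^1}^2$ for some $c_0\in(0,1)$.

Now $I$ increases with $K$ and $h$, and the coefficient of $h$ is $\frac12\|m-e_3\|_2^2$. We may therefore take $h_0=1-c_0$.

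(iii) On a sublevel set $D$ is bounded. Then $\frac{K+h}2A\le I+2\sqrt{2DA}$ bounds $A$, and Lemma \ref{basic} bounds $S$.
\end{proof}

\subsection{The Bogomolny decomposition}
For $\sigma=\pm1$ define
\begin{gather*}
Z_\sigma(y):=e_1\times y+\sigma\,y\times(e_2\times y),\qquad
\Theta_\sigma(m):=\partial_1m+\sigma\,m\times\partial_2m-Z_\sigma(m),\\
U_\sigma(t):=V(t)-\tfrac12(1-\sigma t)^2,\qquad G_\sigma(m):=\tfrac12|\Theta_\sigma(m)|^2+U_\sigma(m_3).
\end{gather*}

\begin{lemma}[cf.\ \cite{Melcher,BRS}]\label{bogo}
If $\sigma=1$, or if $\Omega$ is bounded, then for $m\in X(\Omega)$
\begin{equation}\label{global}
I(m)=4\pi\sigma\deg m+\int_\Omega G_\sigma(m)\dx .
\end{equation}
For either sign and any $\Omega$, if $m,\tilde m\in X(\Omega)$ agree outside a disc $B$, then
\begin{equation}\label{local}
I(\tilde m)-I(m)=4\pi\sigma(\deg\tilde m-\deg m)+\int_B\big(G_\sigma(\tilde m)-G_\sigma(m)\big)\dx .
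\end{equation}
\end{lemma}
\begin{proof}
Put $Y=\partial_1m+\sigma\,m\times\partial_2m$. Using $|m|=1$ and $m\cdot\partial_jm=0$, one finds
\begin{gather*}
|Y|^2=|\nabla m|^2-2\sigma q(m),\qquad|Z_\sigma(m)|^2=(1-\sigma m_3)^2,\\
-Y\cdot Z_\sigma(m)=(m-\sigma e_3)\cdot\curl m=2(m_1\partial_2m_3-m_2\partial_1m_3)+\rot\big((m_3-\sigma)m'\big).
\end{gather*}
So the energy density equals $\sigma q(m)+G_\sigma(m)-\rot((m_3-\sigma)m')$. In the cases listed for \eqref{global}, the field $(m_3-\sigma)m'$ lies in $W^{1,1}(\R^2)$, and $G_\sigma(m)=0$ a.e.\ outside $\Omega$. In \eqref{local}, the difference of the two fields has compact support.
\end{proof}

Since $\int U_1(m_3)\dx=\frac{K+h}2A-\frac{1-h}2S$, identity \eqref{global} gives
\begin{equation}\label{lower}
I(m)\ge4\pi\deg m+\frac{K+h}2A-\frac{1-h}2S .
\end{equation}
It also gives $D+W+\frac12S\ge4\pi\deg m$. Applying this to $m(\cdot/t)$, which has the same Dirichlet integral and degree, we get
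\begin{equation}\label{dilate}
D+tW+\frac{t^2}2S\ge4\pi\deg m\qquad\text{for all }t>0 .
\end{equation}

We shall use the stereographic parametrization
\[
\Sigma(w)=\frac{(2\operatorname{Re}w,\ 2\operatorname{Im}w,\ 1-|w|^2)}{1+|w|^2},\qquad w\in\mathbb C\cup\{\infty\}.
\]
It satisfies $|d\Sigma_w(p)|=2|p|/(1+|w|^2)$ and $\Sigma\times d\Sigma_w(p)=d\Sigma_w(ip)$. In this chart the fields $e_1\times y$ and $e_2\times y$ read $-\frac i2(1-w^2)$ and $\frac12(1+w^2)$. Hence, for $m=\Sigma(w)$,
\begin{equation}\label{chart}
|\Theta_1(m)|=\frac{2|2\bar\partial w-iw^2|}{1+|w|^2},\qquad|\Theta_{-1}(m)|=\frac{2|2\partial w+i|}{1+|w|^2}.
\end{equation}
In particular, $\Theta_1(m)=0$ wherever $1/w+\frac i2\bar z$ is holomorphic, as observed in \cite{BRS}.

\section{Estimates of the energy levels}\label{S3}

In this section $\Omega$ may be bounded or equal to $\R^2$.

\subsection{Adding a bubble to a minimizer}

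\begin{proposition}\label{insert}
Let $m\in X(\Omega)$ be of class $C^2$ near $x_0\in\Omega$, and let $\sigma=\pm1$. For small $\rho>0$ there is $m_\rho\in X(\Omega)$ with $\deg m_\rho=\deg m+\sigma$ and
\[
I(m_\rho)=I(m)+4\pi-4\pi|\Theta_\sigma(m)(x_0)|\,\rho^3+O(\rho^4).
\]
\end{proposition}
\begin{proof}
Take $x_0=0$. Choose an orthogonal matrix $O$ with $Oe_3=m(0)$ and $\det O=\sigma$, and put $\Psi=O\Sigma$. Then $\sigma\Psi\times d\Psi_w(p)=d\Psi_w(ip)$. Rotation fields generate M\"obius transformations, so
\[
Z_\sigma(\Psi(w))=2\,d\Psi_w(g(w))
\]
for a polynomial $g$ of degree at most two. For a map of the form $\Psi(w)$ we therefore have $G_\sigma=\Phi(w,\bar\partial w)$, where
\[
\Phi(w,p):=\frac{8|p-g(w)|^2}{(1+|w|^2)^2}+U_\sigma(\Psi_3(w)).
\]
The function $\Phi$ is Lipschitz in $w$ on all of $\mathbb C$, uniformly for bounded $p$.

Near the origin write $m=\Psi(w)$ with $w(0)=0$, and let $T=\bar\partial w-g(w)$. Then $|\Theta_\sigma(m)(0)|=4|T(0)|$. Choose $\omega\in\mathbb C$ with $|\omega|=1$ and $\omega\overline{T(0)}=|T(0)|$. Define
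\[
w_\rho:=w+\rho^3\omega\,\frac{\chi(|z|/\rho)}{z},
\]
and let $m_\rho=\Psi(w_\rho)$ in $B_\rho$ and $m_\rho=m$ elsewhere.

Near the origin $1/w_\rho=z/(\rho^3\omega+zw)$, so $m_\rho$ is of class $C^2$ in $B_\rho$. There it takes the value $\Psi(\infty)$ exactly once, with local degree $\sigma$, whereas $m$ omits this value. Hence $\deg m_\rho=\deg m+\sigma$.

For $z\ne0$ we have $\bar\partial w_\rho=\bar\partial w+\delta$, where
\[
\delta(z)=\rho^3\omega\,\frac{\chi'(|z|/\rho)}{2\rho|z|},\qquad|\delta|\le C\rho,\qquad\int_{B_\rho}\delta\dx=-\pi\rho^3\omega .
\]
By the Lipschitz property,
\[
\int_{B_\rho}\big|\Phi(w_\rho,\bar\partial w_\rho)-\Phi(w,\bar\partial w_\rho)\big|\dx\le C\int_{B_\rho}\frac{\rho^3}{|z|}\dx=O(\rho^4).
\]
In $B_\rho$ we have $w=O(\rho)$ and $T=T(0)+O(\rho)$. Therefore
\begin{align*}
\int_{B_\rho}\big(\Phi(w,\bar\partial w_\rho)-\Phi(w,\bar\partial w)\big)\dx
&=\int_{B_\rho}\frac{16\operatorname{Re}(\overline T\delta)+8|\delta|^2}{(1+|w|^2)^2}\dx\\
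&=-16\pi|T(0)|\rho^3+O(\rho^4).
\end{align*}
The conclusion follows from \eqref{local}.
\end{proof}

The equation satisfied by a minimizer prevents the interaction term from vanishing everywhere.

\begin{lemma}\label{rigid}
Let $m$ attain $E_d$ for some $d$. Then $m$ is smooth in $\Omega$. If $\Theta_\sigma(m)\equiv0$ in $\Omega$, then $m\equiv e_3$ and $\sigma=1$.
\end{lemma}
\begin{proof}
For $\phi\in C_c^\infty(\Omega;\R^3)$ and small $t$, the map $m^t=(m+t\phi)/|m+t\phi|$ has degree $d$. Differentiating $I(m^t)$ at $t=0$ gives
\[
-\Delta m=|\nabla m|^2m+F\quad\text{in }\Omega,
\]
where $F\in L^2_{\rm loc}$ is the component of $-2\curl m-V'(m_3)e_3$ tangent to $\Sp$ at $m$.

We use \cite[Theorem 1.1]{ST}: an $H^1$ solution of $-\Delta u=\mathcal A\cdot\nabla u+F$ on a disc belongs to $W^{2,p}_{\rm loc}$, provided that $\mathcal A$ is an antisymmetric matrix of $L^2$ vector fields and $F\in L^p$ with $1<p<2$. It applies with $\mathcal A_{ij}=m_i\nabla m_j-m_j\nabla m_i$. So $\nabla m\in L^r_{\rm loc}(\Omega)$ for all $r<\infty$, and $m$ is smooth by bootstrapping.

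Suppose that $\Theta_\sigma(m)\equiv0$. Take $\phi=\varphi e_3$ with $\varphi$ supported in a disc contained in $\Omega$. Then $\int|\Theta_\sigma(m^t)|^2=O(t^2)$ over that disc, so \eqref{local} gives
\[
\int U_\sigma'(m_3)(1-m_3^2)\varphi\dx=0 .
\]
Since $U_\sigma'(t)=\sigma-h-(K+1)t$, the function $m_3$ takes at most three values in $\Omega$. Thus $\nabla m_3=0$ a.e., and $m\equiv e_3$. Finally $|\Theta_\sigma(e_3)|=1-\sigma$, so $\sigma=1$.
\end{proof}

\begin{corollary}\label{strict}
For all integers $d\ne d'$,
\begin{equation}\label{lip}
E_d\le E_{d'}+4\pi|d-d'| .
\end{equation}
In particular $E_d\le4\pi|d|$. If $E_{d'}$ is attained by $m$, the inequality \eqref{lip} is strict, except possibly when $m\equiv e_3$ and $d>0$.
\end{corollary}
\begin{proof}
Remark \ref{cut}(i) and Proposition \ref{insert} give $E_{n\pm1}\le E_n+4\pi$ for all $n$. This proves \eqref{lip}, and $E_0\le I(e_3)=0$.

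Let $m$ attain $E_{d'}$ and let $\sigma$ be the sign of $d-d'$. Outside the exceptional case, Lemma \ref{rigid} provides a point of $\Omega$ at which $\Theta_\sigma(m)\ne0$. By Proposition \ref{insert}, $E_{d'+\sigma}<E_{d'}+4\pi$. The remaining steps from $d'+\sigma$ to $d$ cost at most $4\pi$ each.
\end{proof}

\subsection{Upper and lower bounds in positive degree}
The constant map gains nothing at first order from a bubble of positive degree. A gain appears when many such bubbles concentrate together. Our test maps are truncations of solutions from \cite{BRS}; maps of this kind serve as initial guesses in the computations of \cite{Kuchkin}.

\begin{lemma}\label{upper}
If $h<1$ and $d>\Lambda+1$, then $E_d<4\pi d$.
\end{lemma}
\begin{proof}
Note that $d\ge2$. We may assume $B_\rho\subset\Omega$ for some fixed $\rho>0$. For small $s>0$ let
\[
v_s=\Big(\frac zs\Big)^d-\frac i2\bar z,\qquad m^s=\Sigma\Big(\frac{\chi(|z|/\rho)}{v_s}\Big).
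\]
The zeros of $v_s$ lie in $B_{\rho/2}$, and $v_s$ winds $d$ times along $\partial B_{\rho/2}$. So $m^s\in X(\Omega)$ and $\deg m^s=d$.

By \eqref{chart}, $\Theta_1(m^s)=0$ in $B_{\rho/2}$ and $G_1(m^s)=O(s^{2d})$ in $B_\rho\setminus B_{\rho/2}$. We have $v_s(sz)=z^d-\frac{is}2\bar z$ and $|U_1(t)|\le C(1-t)$. Rescaling in \eqref{global} and using dominated convergence, we find
\[
I(m^s)=4\pi d+s^2\Big(\frac{K+h}2A_*-\frac{1-h}2S_*+o(1)\Big)\qquad\text{as }s\to0,
\]
where $A_*$ and $S_*$ are the values of $A$ and $S$ for the map $\Sigma(z^{-d})$.

For this map, $f=1-m_3=2/(1+|x|^{2d})$ satisfies $x\cdot\nabla f=-d(1-m_3^2)$. Integrating over $\R^2$ gives $dA_*=2\int f\dx=A_*+S_*$. Hence
\[
\frac{K+h}2A_*-\frac{1-h}2S_*=\frac{1-h}2\,(\Lambda+1-d)A_*<0 .\qedhere
\]
\end{proof}

The next lemma shows that this threshold is nearly optimal. It also limits the gain above the threshold.

\begin{lemma}\label{low}
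Let $h<1$. Let $m\in X(\R^2)$, $m\not\equiv e_3$, have degree $n$ and satisfy $I(m)\le4\pi n$. Then $S\ge\Lambda A$. If moreover $\Lambda>4$, then $n\ge\Lambda_0$ and
\begin{equation}\label{gain}
I(m)\ge4\pi n-8\pi(1-h)\Big(\frac n{\Lambda_0}-1\Big).
\end{equation}
\end{lemma}
\begin{proof}
Since $K+h=(1-h)\Lambda$, the inequality $S\ge\Lambda A$ follows from \eqref{lower}. Now let $\Lambda>4$. We have
\[
2P=(1-h)\Lambda A+hS\ge\Lambda A .
\]
By Lemma \ref{basic},
\begin{equation}\label{WP}
W+P\ge-2\sqrt{aA}+\frac\Lambda2A\ge-\frac{2a}\Lambda .
\end{equation}
With $\eta=2/\sqrt\Lambda<1$, this gives $(1-\eta^2)a+b\le2I(m)\le8\pi n$. In particular $n>0$.

Put $y=a/(4\pi n)$. Since $ab\ge(4\pi n)^2$, we get $(1-\eta^2)y+1/y\le2$, that is, $(y-1)^2\le\eta^2y^2$. So $y\le1/(1-\eta)$. Define
\[
s:=\frac S{\Lambda A},\qquad\bar s:=\frac a{4\pi\Lambda}.
\]
Using $4\pi S\le aA$ and $\Lambda_0=(1-\eta)\Lambda$, we obtain
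\[
1\le s\le\bar s\le\frac n{\Lambda_0}.
\]
This proves $n\ge\Lambda_0$.

Finally, apply \eqref{dilate} with
\[
t=\frac{2P}S=h+\frac{1-h}s\in(0,1].
\]
It yields $D-4\pi n\ge-t(W+P)$. Together with \eqref{WP},
\[
I(m)-4\pi n\ge(1-t)(W+P)\ge-8\pi(1-h)\Big(1-\frac1s\Big)\bar s\ge-8\pi(1-h)(\bar s-1),
\]
and \eqref{gain} follows.
\end{proof}

\begin{corollary}\label{none}
Let $d\ge1$. If $h\ge1$, or if $h<1$ and $d<\Lambda_0$, then $E_d=4\pi d$ and $E_d$ is not attained.
\end{corollary}
\begin{proof}
Every $m$ of degree $d$ has $I(m)>4\pi d$. For $h\ge1$ this follows from \eqref{lower}, since $A>0$. In the second case $\Lambda_0>0$, so $\Lambda>4$ and Lemma \ref{low} applies. On the other hand $E_d\le4\pi d$ by Corollary \ref{strict}.
\end{proof}

\section{Minimizers in bounded domains}\label{S4}

In this section $\Omega$ is bounded.

\subsection{Compactness}

\begin{lemma}\label{lsc}
Let $m^n\in X(\Omega)$ have degree $d$, and let $m^n-e_3\rightharpoonup m-e_3$ weakly in $H^1$. Then $m\in X(\Omega)$ and
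\[
\liminf_{n\to\infty}I(m^n)\ge I(m)+4\pi|d-\deg m| .
\]
\end{lemma}
\begin{proof}
We may assume $m^n\to m$ a.e. Then $\Theta_\sigma(m^n)\rightharpoonup\Theta_\sigma(m)$ weakly in $L^2(\Omega)$, and $U_\sigma(m^n_3)\to U_\sigma(m_3)$ in $L^1(\Omega)$. By \eqref{global},
\[
\liminf_{n\to\infty}I(m^n)-4\pi\sigma d\ge I(m)-4\pi\sigma\deg m
\]
for both signs $\sigma$.
\end{proof}

\begin{proposition}\label{compact}
$E_d$ is attained if $d\le0$, or if $d\ge1$ and $E_d<4\pi d$.
\end{proposition}
\begin{proof}
Since $I\ge D-2\sqrt{2D|\Omega|}$, the level $E_d$ is finite and minimizing sequences are bounded. Let $m$ be a weak limit of one of them, and let $d'=\deg m$. By Lemma \ref{lsc} and \eqref{lip},
\[
E_d\ge I(m)+4\pi|d-d'|\ge E_{d'}+4\pi|d-d'|\ge E_d .
\]
So $m$ attains $E_{d'}$, and equality holds throughout. If $d'\ne d$, Corollary \ref{strict} forces $m\equiv e_3$ and $d>0$, and then $E_d=4\pi d$. This is excluded by the hypothesis. Hence $d'=d$.
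\end{proof}

\subsection{Existence and nonexistence}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Existence follows from Proposition \ref{compact}, and smoothness from Lemma \ref{rigid}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
The case $h\ge1$ is contained in Corollary \ref{none}. Let $h<1$. By Lemma \ref{upper} and Proposition \ref{compact}, $E_d$ is attained for every $d>\Lambda+1$. Let $d_*$ be the least positive degree for which it is attained. Then $d_*\le\Lambda+2$, and $d_*\ge\Lambda_0$ by Corollary \ref{none}. For $d>d_*$, Corollary \ref{strict} gives
\[
E_d<E_{d_*}+4\pi(d-d_*)\le4\pi d .
\]
So $E_d$ is attained, again by Proposition \ref{compact}.
\end{proof}

\section{Minimizers in the plane}\label{S5}

In this section $\Omega=\R^2$ and $\mathbf{(H_2)}$ holds. Thus $E_0=0$, the constant $e_3$ is the only minimizer of degree zero, and
\begin{equation}\label{positive}
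E_n\ge8\pi c|n|\qquad\text{for all }n\in\mathbb Z .
\end{equation}

\subsection{Splitting of minimizing sequences}

\begin{lemma}\label{split}
Let $d\ge1$ and $E_d<4\pi d$. Then there are integers $d_1\ne0$ and $d_2$ such that
\[
d=d_1+d_2,\qquad E_d=E_{d_1}+E_{d_2},\qquad E_{d_1}\text{ is attained}.
\]
\end{lemma}
\begin{proof}
Let $\{m^n\}$ be a minimizing sequence for $E_d$. It is bounded by Lemma \ref{coercive}(iii). We proceed in two steps.

\medskip\noindent\textbf{Step 1}: after translations, there is a nonconstant weak limit.

We use the vanishing lemma of Lions \cite{Lions}: if $\{f_n\}$ is bounded in $H^1(\R^2)$ and $\sup_y\|f_n\|_{L^2(B_1(y))}\to0$, then $\|f_n\|_4\to0$. If this happened for $f_n=m^n-e_3$, we would have
\[
S(m^n)=\tfrac14\|m^n-e_3\|_4^4\to0 .
\]
Then \eqref{lower} would give $E_d\ge4\pi d$, contrary to the hypothesis. So, after translating and passing to a subsequence, $m^n-e_3\rightharpoonup m-e_3$ weakly in $H^1$, with $m\in X(\R^2)$ and $m\not\equiv e_3$. Let $d_1=\deg m$ and $d_2=d-d_1$.

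\medskip\noindent\textbf{Step 2}: $E_d\ge I(m)+E_{d_2}$.

Fix a small $\eps>0$. By Fatou's lemma in the radial variable, there are $R\ge2$ and a further subsequence such that
\[
\|m-e_3\|^2_{H^1(\R^2\setminus B_R)}\le\eps,\qquad\|m^n-e_3\|^2_{H^1(\partial B_R)}\le\eps\quad\text{for all }n .
\]
Cut $m^n$ along $\partial B_R$ as in Remark \ref{cut}(ii). The inner maps are bounded in $X(B_{R+1})$. We may assume that they have a common degree $k$ and a weak limit $\hat m$.

The map $\hat m$ equals $m$ in $B_R$, and $\|\hat m-e_3\|^2_{H^1(\R^2\setminus B_R)}\le C\eps$. Hence $\deg\hat m=d_1$ and $|I(\hat m)-I(m)|\le C\eps$. By Lemma \ref{lsc},
\[
\liminf_{n\to\infty}I\big((m^n)^{\rm in}\big)\ge I(m)+4\pi|k-d_1|-C\eps .
\]
The outer maps have degree $d-k$, so \eqref{lip} gives
\[
I\big((m^n)^{\rm out}\big)\ge E_{d-k}\ge E_{d_2}-4\pi|k-d_1| .
\]
Adding the two bounds, we get $E_d\ge I(m)+E_{d_2}-C\eps$. Letting $\eps\to0$ completes Step 2.

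\medskip
By \eqref{subadd}, $E_d\le E_{d_1}+E_{d_2}$. Therefore $I(m)=E_{d_1}$ and $E_d=E_{d_1}+E_{d_2}$. Since $m\not\equiv e_3$, we have $d_1\ne0$.
\end{proof}

\subsection{Existence of minimizers of positive degree}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
The nonexistence statements are contained in Corollary \ref{none}. Minimizers are smooth by Lemma \ref{rigid}. A minimizer of degree $d\ge1$ has $I(m)\le4\pi d$, so \eqref{bag} follows from Lemma \ref{low}. It remains to prove the existence statements for $h<1$.

\medskip\noindent(i) The set $\mathcal N=\{n\ge1:E_n<4\pi n\}$ is nonempty by Lemma \ref{upper}. By \eqref{positive}, we can choose $d\in\mathcal N$ for which $E_d$ is smallest. Let $d_1,d_2$ be given by Lemma \ref{split}, and suppose that $d_2\ne0$.

Both $E_{d_1}$ and $E_{d_2}$ are positive, so both are smaller than $E_d$. Hence neither $d_1$ nor $d_2$ belongs to $\mathcal N$, and $E_{d_j}\ge4\pi d_j$ for $j=1,2$, whatever the sign of $d_j$. Adding gives $E_d\ge4\pi d$, a contradiction. So $d_2=0$ and $E_d$ is attained.

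\medskip\noindent(ii) Let $d$ satisfy \eqref{range}. This forces $\Lambda>25$, and hence $\Lambda_0>15$. By Lemma \ref{upper}, $E_d<4\pi d$. Let $d_1,d_2$ be given by Lemma \ref{split}, and suppose that $d_2\ne0$. There are two cases.

\medskip\noindent\textbf{Case 1}: $d_1>0$ and $d_2>0$.

Since $E_{d_1}$ is attained, Corollary \ref{none} gives $d_1\ge\Lambda_0$. Since $d<2\Lambda_0$, it follows that $d_2<\Lambda_0$. So $E_{d_2}=4\pi d_2$ by the same corollary. Thus $E_d=E_{d_1}+4\pi(d-d_1)$, which contradicts the strict inequality in Corollary \ref{strict}.

\medskip\noindent\textbf{Case 2}: $\{d_1,d_2\}=\{d+k,-k\}$ for some $k\ge1$.

We first claim that
\begin{equation}\label{count}
\frac{d+k}{\Lambda_0}-1\le k\Big(1-\frac4\Lambda\Big).
\end{equation}
For $k=1$ this holds because $\sqrt\Lambda>5$, so that
\[
d+1\le2\Lambda-4\sqrt\Lambda-4\le\Big(2-\frac4\Lambda\Big)\Lambda_0 .
\]
It then holds for all $k\ge1$, because $1/\Lambda_0\le1-4/\Lambda$. By \eqref{gain} and \eqref{count},
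\[
E_{d+k}\ge4\pi d+4\pi k-8\pi k(1-h)\Big(1-\frac4\Lambda\Big).
\]
If $h\ge\frac12$, this gives $E_{d+k}\ge4\pi d$, while $E_{-k}>0$. If $h<\frac12$, then $\Gamma^2\ge K+h\ge\Lambda/2$, and Lemma \ref{coercive}(i) gives $E_{-k}\ge4\pi k(1-8/\Lambda)$. In this case
\[
E_{d+k}+E_{-k}\ge4\pi d+8\pi kh\Big(1-\frac4\Lambda\Big)\ge4\pi d .
\]
Either way $E_d=E_{d+k}+E_{-k}\ge4\pi d$, a contradiction.

\medskip
Hence $d_2=0$, and $E_d$ is attained.
\end{proof}

\section{Asymptotic behavior as $|d|\to\infty$}\label{S6}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $\sigma$ be the sign of $d$, and assume $h<1$ if $\sigma=1$. The function $U_\sigma$ is concave, with
\[
U_{-1}(1)=-2<2h=U_{-1}(-1),\qquad U_1(-1)=-2(1-h)<0=U_1(1).
\]
So there is $c_1>0$ such that $U_\sigma(t)\ge U_\sigma(-\sigma)+c_1(1+\sigma t)$ on $[-1,1]$. By \eqref{global},
\[
E_d-4\pi|d|\ge U_\sigma(-\sigma)|\Omega|+\frac{c_1}2\int_\Omega|m^{(d)}+\sigma e_3|^2\dx .
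\]
By \eqref{lip}, for each sign the quantity $E_d-4\pi|d|$ is nonincreasing in $|d|$. It therefore suffices to find maps $m\in X(\Omega)$, with degree of sign $\sigma$, for which $\int_\Omega G_\sigma(m)\dx$ is arbitrarily close to $U_\sigma(-\sigma)|\Omega|$.

Given $\eps>0$, choose finitely many disjoint closed discs in $\Omega$, of radius at most $\eps$, that cover $\Omega$ up to a set of measure $\eps$. Outside these discs set $m=e_3$, so that $G_\sigma(m)=0$ there. We describe $m$ in one disc, which we translate to $B_R$.

If $\sigma=-1$, let $m=\Sigma(w)$ with
\[
w=\frac i2\Big(\frac{R^2}{\bar z}-z\Big).
\]
This map equals $e_3$ on $\partial B_R$ and has degree $-1$. By \eqref{chart}, $\Theta_{-1}(m)=0$ in $B_R$. For $z\ne0$ we have $w(Rz)\to0$ as $R\to0$. Hence
\[
\int_{B_R}G_{-1}(m)\dx=(-2+o(1))|B_R|\qquad\text{as }\eps\to0 .
\]

If $\sigma=1$, put $s=(1-\eps)R$. Let $\psi\in C_c^\infty(B_R)$ be equal to $1$ near $\overline{B_s}$, and let
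\[
m=\Sigma(\psi/v_n),\qquad v_n=\Big(\frac zs\Big)^n-\frac i2\bar z .
\]
For large $n$ this map has degree $n$, and $\Theta_1(m)=0$ in the interior of $\{\psi=1\}$. As $n\to\infty$, we have $v_n\to-\frac i2\bar z$ in $B_s$, while $1/v_n\to0$ in $C^1$ on compact subsets of $\{|z|>s\}$. Therefore
\[
\lim_{n\to\infty}\int_{B_R}G_1(m)\dx=\int_{B_s}U_1\Big(\frac{|z|^2-4}{|z|^2+4}\Big)\dx=\big(-2(1-h)+o(1)\big)|B_R|
\]
as $\eps\to0$.

In both cases, summing over the discs and letting $\eps\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} B.~Barton-Singer, C.~Ross and B.~J.~Schroers. Magnetic skyrmions at critical coupling. \emph{Comm. Math. Phys.}, \textbf{375}:2259--2280, 2020.

\bibitem{BMS} A.~Bernand-Mantel, C.~B.~Muratov and T.~M.~Simon. A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree $\pm1$ harmonic maps from $\R^2$ to $\Sp$. \emph{Arch. Ration. Mech. Anal.}, \textbf{239}:219--299, 2021.

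\bibitem{BC} H.~Brezis and J.-M.~Coron. Large solutions for harmonic maps in two dimensions. \emph{Comm. Math. Phys.}, \textbf{92}:203--215, 1983.

\bibitem{CHTZ} D.~Cassani, L.~Huang, C.~Tarsi and X.~X.~Zhong. The mass-mixed case for normalized solutions to NLS equations in dimension two. arXiv preprint, July 2024.

\bibitem{DMSS} G.~Di~Fratta, C.~B.~Muratov, T.~M.~Simon and V.~V.~Slastikov. Uniqueness and radial symmetry of magnetic skyrmions. arXiv:2611.02141.

\bibitem{DM} L.~D\"oring and C.~Melcher. Compactness results for static and dynamic chiral skyrmions near the conformal limit. \emph{Calc. Var. Partial Differential Equations}, \textbf{56}:Paper No.~60, 2017.

\bibitem{Duan} X.~Duan. Symmetry and uniqueness of degree $-1$ minimizers of a chiral magnetic energy. arXiv:2610.39651.

\bibitem{Foster} D.~Foster, C.~Kind, P.~J.~Ackerman, J.-S.~B.~Tai, M.~R.~Dennis and I.~I.~Smalyukh. Two-dimensional skyrmion bags in liquid crystals and ferromagnets. \emph{Nature Phys.}, \textbf{15}:655--659, 2019.

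\bibitem{IMRS} S.~Ibrahim, T.~Miura, C.~Rom\'an and I.~Shimizu. Phase transition thresholds and chiral magnetic fields of general degree. arXiv:2512.24598.

\bibitem{Jost} J.~Jost. The Dirichlet problem for harmonic maps from a surface with boundary onto a $2$-sphere with nonconstant boundary values. \emph{J. Differential Geom.}, \textbf{19}:393--401, 1984.

\bibitem{Kuchkin} V.~M.~Kuchkin, B.~Barton-Singer, F.~N.~Rybakov, S.~Bl\"ugel, B.~J.~Schroers and N.~S.~Kiselev. Magnetic skyrmions, chiral kinks, and holomorphic functions. \emph{Phys. Rev. B}, \textbf{102}:144422, 2020.

\bibitem{Kuwert} E.~Kuwert. Minimizing the energy of maps from a surface into a $2$-sphere with prescribed degree and boundary values. \emph{Manuscripta Math.}, \textbf{83}:31--38, 1994.

\bibitem{Lions} P.-L.~Lions. The concentration-compactness principle in the calculus of variations. The locally compact case. II. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, \textbf{1}:223--283, 1984.

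\bibitem{Melcher} C.~Melcher. Chiral skyrmions in the plane. \emph{Proc. R.~Soc.~A}, \textbf{470}:20140394, 2014.

\bibitem{MMSS} A.~Monteil, C.~B.~Muratov, T.~M.~Simon and V.~V.~Slastikov. Magnetic skyrmions under confinement. \emph{Comm. Math. Phys.}, \textbf{404}:1571--1605, 2023.

\bibitem{MSS} C.~B.~Muratov, T.~M.~Simon and V.~V.~Slastikov. Existence of higher degree minimizers in the magnetic skyrmion problem. \emph{Arch. Ration. Mech. Anal.}, 2025.

\bibitem{Qing} J.~Qing. Remark on the Dirichlet problem for harmonic maps from the disc into the $2$-sphere. \emph{Proc. Roy. Soc. Edinburgh Sect.~A}, \textbf{122}:63--67, 1992.

\bibitem{RK} F.~N.~Rybakov and N.~S.~Kiselev. Chiral magnetic skyrmions with arbitrary topological charge. \emph{Phys. Rev. B}, \textbf{99}:064437, 2019.

\bibitem{ST} B.~Sharp and P.~Topping. Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness. \emph{Trans. Amer. Math. Soc.}, \textbf{365}:2317--2339, 2013.

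\end{thebibliography}
\end{document}
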